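\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper, total={5.6in, 8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\normgamma[1]{\lVert#1\rVert_{\gamma_2}}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\eps{\epsilon}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\RR{\mathbf{R}}
\newcommand\E{\mathbf{E}}
\DeclareMathOperator\block{block}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\sgn{sgn}

\title{\large\bf Polynomial structure in boolean matrices\\ of bounded factorization norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beke, Goh, Hatami, Jaffe, and Naylor recently proved that a boolean matrix of $\gamma_2$ norm at most $\lambda$ is a signed sum of $2^{O(\lambda^4)}$ blocky matrices. We show that it can be built from blocky matrices by only $\lambda^{O(1)}$ boolean operations, whatever its dimensions. Thus every idempotent Schur multiplier lies in the algebra generated by polynomially many contractive idempotents, which is best possible up to the degree of the polynomial.

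We also show that an $n\times n$ matrix of this kind is a signed sum of $(\lambda\log n)^{O(\lambda)}$ blocky matrices.
\end{abstract}

\section{Introduction}

Let $A$ be a real matrix with row set $X$ and column set $Y$. Its \emph{$\gamma_2$ factorization norm} is
\[\normgamma A=\min\Bigl(\max_{x\in X}\norm{u_x}\cdot\max_{y\in Y}\norm{v_y}\Bigr),\]
where we minimize over Euclidean vectors with $A(x,y)=\ip{u_x}{v_y}$. This is also the norm of $A$ as a Schur multiplier. It bounds every entry of $A$ and the $\gamma_2$ norm of every submatrix, and the singular values of $A$ sum to at most $\normgamma A\sqrt{|X||Y|}$. Throughout, $\lambda\ge2$ is an integer, logarithms are to base $2$, and implied constants are absolute. Matrices are finite unless we say otherwise.

A \emph{rectangle} is a set $S\times T\subseteq X\times Y$. A boolean matrix is \emph{blocky} if its support is a union of rectangles, no two of which share a row or a column. These matrices are the contractive idempotent Schur multipliers.

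\begin{proposition}[\cite{Liv}]
A boolean matrix is blocky if and only if its $\gamma_2$ norm is at most $1$.
\end{proposition}

A.~Katavolos and V.~I.~Paulsen~\cite{KP} asked whether the contractive idempotents generate all idempotent Schur multipliers. L.~Hambardzumyan, H.~Hatami, and P.~Hatami~\cite{HHH} gave the question a finite form: is the \emph{block complexity} $\block(A)$, the least number of terms needed to write $A$ as a signed sum of blocky matrices, bounded in terms of $\normgamma A$?

Progress began in 2025. For boolean $A$ with $\normgamma A\le\lambda$, I.~Balla, L.~Hambardzumyan, and I.~Tomon~\cite{BHT} found a monochromatic rectangle of density $2^{-O(\lambda^3)}$. M.~K.~Goh and H.~Hatami found a blocky matrix inside the support of $A$ that covers a $1/2^{2^{O(\lambda)}}$ fraction of it~\cite{GH2}, and proved that $\block(A)\le2^{O(\lambda^7)}\log^2n$ when $A$ is $n\times n$~\cite{GH1}. The question was then settled by C.~Beke, M.~K.~Goh, H.~Hatami, S.~Jaffe, and D.~Naylor.

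\begin{theorem}[\cite{BGHJN}]\label{thmbghjn}
Every integer matrix with $\normgamma A\le\lambda$ has $\block(A)\le2^{O(\lambda^4)}$.
\end{theorem}

What remains is to decide whether the exponential dependence on $\lambda$ is real. One may count the generators needed to produce $A$, or the terms in a signed sum. Our main theorem shows that the first count is polynomial.

\begin{theorem}[Main theorem]\label{thmmain}
For every $\lambda$ there are $L=\lambda^{O(1)}$ and a function $F:\{0,1\}^L\to\ZZ$, computed by a boolean circuit of size $\lambda^{O(1)}$, with the following property. For every integer matrix $A$ with $\normgamma A\le\lambda$, there are blocky matrices $B_1,\ldots,B_L$ such that
\[A(x,y)=F\bigl(B_1(x,y),\ldots,B_L(x,y)\bigr)\qquad\text{for all $x$ and $y$.}\]
\end{theorem}

In the language of communication complexity, $A$ is computed by $\lambda^{O(1)}$ equality queries, all made at once. The best bound we know of in the literature is the one given by Theorem~\ref{thmbghjn}. For Schur multipliers we obtain the following.

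\begin{corollary}
Every idempotent Schur multiplier of norm at most $\lambda$ on a countable domain is obtained from $\lambda^{O(1)}$ contractive idempotents by a sequence of $\lambda^{O(1)}$ boolean operations. Some such multipliers lie in no boolean algebra generated by fewer than $\lambda^2/2$ contractive idempotents.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmmain} to finite submatrices exhausting the domain, and pass to a subsequence along which each $B_i$ converges entrywise. The limits are blocky, since being blocky means having no $2\times2$ submatrix with exactly three $1$-entries.

For the second claim, let $d=\lambda^2$. There are $n^{(d-o(1))n}$ boolean $n\times n$ matrices with $d$ ones in each row, and the factorization $A=AI$ shows that each has norm at most $\lambda$. At most $2^{2^L}(n+1)^{2nL}$ matrices are boolean combinations of $L$ blocky ones. Letting $n\to\infty$ gives $2L\ge d$.
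\end{proof}

Our second theorem concerns signed sums. It lowers the exponent $\lambda^4$ to a nearly linear one, at the price of a dependence on the dimension.

\begin{theorem}\label{thmsum}
Let $n\ge2$. Every $n\times n$ integer matrix with $\normgamma A\le\lambda$ satisfies
\[\block(A)\le(\lambda\log n)^{O(\lambda)}.\]
\end{theorem}

This improves on Theorem~\ref{thmbghjn} whenever $\log\log n=o(\lambda^3)$. It gives $\block(A)=n^{o(1)}$ for $\lambda=o(\log n/\log\log n)$, where Theorem~\ref{thmbghjn} needs $\lambda=o(\log^{1/4}n)$. For comparison, an exponent linear in $\lambda$ is unavoidable in the group analogue, the idempotent theorem of Green and Sanders~\cite{GS}, because of intervals in cyclic groups of prime order. We do not prove a polynomial bound on block complexity, and we do not know how to remove $n$ from Theorem~\ref{thmsum}.

In Section~\ref{secsplit}, we use the method of~\cite{BGHJN} to reduce Theorem~\ref{thmmain} to matrices whose support is a graph of degree $2^{\lambda^{O(1)}}$. In Section~\ref{seccover}, we cover the edges of this graph by small sets that overlap only $\lambda^{O(1)}$ times; this is where the exponential saving is made. Theorem~\ref{thmmain} follows in Section~\ref{secmain}. The remaining three sections, which can be read independently, prove Theorem~\ref{thmsum}.

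\section{The splitting lemma}\label{secsplit}

Call an integer matrix $A$ \emph{$\eps$-factorable} if there are vectors with $\norm{u_x}\le1$, $\norm{v_y}\le\lambda$, and $|A(x,y)-\ip{u_x}{v_y}|\le\eps$. By rescaling, the property is preserved under transposition. If $\eps<1$, the entries of $A$ are at most $\lambda$ in absolute value. Put $\tau=16\lambda^2$.

The next lemma is essentially the key lemma of~\cite{BGHJN}, iterated; its averaging idea goes back to~\cite{GS,GH1}. We give the proof because we need to keep track of supports.

\begin{lemma}\label{lemsplit}
Let $0<\eps\le3^{-\tau}/8$, and let $A$ be $\eps$-factorable with at most $d$ nonzero entries in each column. There is a $3^\tau\eps$-factorable matrix $W$ with the same row set such that
\begin{itemize}
\item[i)] each column of $A$ is a sum of at most $4\lambda^2$ columns of $W$, with repetition allowed;
\item[ii)] each row of $W$ has at most $(\lambda/\eps)^{O(\lambda^2)}$ nonzero entries; and
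\item[iii)] each column of $W$ has at most $3^\tau d$ nonzero entries.
\end{itemize}
\end{lemma}

\begin{proof}
Fix the vectors $u_x$. A \emph{pair of generation $t$} consists of $c\in\ZZ^X$ with at most $3^td$ nonzero entries and a vector $v$ such that
\[\norm v^2\le\lambda^2-t/16\qquad\text{and}\qquad|c(x)-\ip{u_x}v|\le3^t\eps\quad\text{for all $x$.}\]
The columns of $A$ give a family $\mathcal F_0$ of pairs of generation $0$. For $t=0,\ldots,\tau-1$ we process $\mathcal F_t$ and build $\mathcal F_{t+1}$. First discard the pairs with $c=0$, and among pairs with the same $c$ keep only one, of least $\norm v$. Let $\theta=\eps/(2\lambda)$. As long as some row $x_0$ has $c(x_0)\ne0$ for at least $4(2/\theta)^{8\lambda^2}$ of the remaining pairs, we split one pair, as follows.

Let $S$ consist of at least half of these pairs, all with the same sign at $x_0$. Suppose that for some $x$, no value of $c(x)$ is taken by more than $(1-\theta)|S|$ pairs. Cutting just above or just below a median value divides $S$ into two parts of size at least $\theta|S|/2$, whose vectors have convex hulls at distance at least $3/4$. Let $p$ be the point of least norm in the convex hull of all the vectors of $S$. Every $w$ in that hull satisfies $\norm w^2\ge\norm p^2+\norm{w-p}^2$, and the hull of one part is at distance at least $3/8$ from $p$. Replacing $S$ by that part therefore increases $\norm p^2$ by more than $1/8$.

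After at most $8\lambda^2$ replacements, we have $|S|\ge2$, and for each $x$ some value $c'(x)$ is taken by more than $(1-\theta)|S|$ pairs. Let $v'$ be the mean of the vectors of $S$. Then $c'$ has at most $2\cdot3^td$ nonzero entries, and
\[|c'(x)-\ip{u_x}{v'}|\le3^t\eps+2\lambda\theta\le2\cdot3^t\eps.\]
Distinct pairs in $S$ have vectors at distance at least $3/4$, and $v'$ is an average of midpoints of such vectors. So $\norm{v'}^2\le\lambda^2-(t+1)/16$, by the parallelogram law. Also $\norm{v'}\ge|\ip{u_{x_0}}{v'}|\ge7/8$. Choose $(c,v)\in S$ with $\ip{v'}{v-v'}\ge0$, so that
\begin{equation}\label{eqpyth}
\norm{v'}^2+\norm{v-v'}^2\le\norm v^2.
\end{equation}
Both $(c',v')$ and $(c-c',v-v')$ are then pairs of generation $t+1$. We add them to $\mathcal F_{t+1}$ and remove $(c,v)$ from $\mathcal F_t$.

Every pair of generation $\tau$ is zero. Let the columns of $W$ come from the pairs that were neither discarded nor split. Then $W$ is $3^\tau\eps$-factorable, and (ii) and (iii) hold by construction. A pair with $c\ne0$ has $\norm v\ge7/8$. By \eqref{eqpyth} and downward induction on $t$, for every pair $(c,v)$ that ever belonged to $\mathcal F_t$, the column $c$ is a sum of at most $4\norm v^2$ columns of $W$. This gives (i).
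\end{proof}

The \emph{support graph} of a matrix is the bipartite graph on its rows and columns whose edges are the nonzero entries.

\begin{corollary}\label{corsplit}
Let $A$ be an integer matrix with $\normgamma A\le\lambda$, and let $0<\eps\le1/8$. There are an $\eps$-factorable matrix $W$ and maps $\phi_i,\psi_j$ such that
\begin{equation}\label{eqsplit}
A(x,y)=\sum_{i,j=1}^{4\lambda^2}W\bigl(\phi_i(x),\psi_j(y)\bigr),
\end{equation}
and the support graph of $W$ has maximum degree $2^{O(\lambda^4+\lambda^2\log(1/\eps))}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemsplit} to $A$ with parameter $9^{-\tau}\eps$, and then to the transpose of the result with parameter $3^{-\tau}\eps$. By (iii), the second application preserves the sparsity gained in the first up to a factor $3^\tau$. Transpose back, and add a zero row and column to pad the sums.
\end{proof}

\section{The local covering}\label{seccover}

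We shall use Lemma~\ref{lemsplit} at two precisions. Let $\Delta_0=2^{O(\lambda^4)}$ be the bound in its part (ii) for the parameter $3^{-\tau}/8$. Then set
\[K=4\lambda^3\sqrt{\Delta_0},\qquad J=\lceil\log(4K)\rceil,\qquad q=(4\lambda J)^2,\qquad\eps=3^{-\tau}2^{-qJ}/8.\]
Let $W$ be the matrix given by Corollary~\ref{corsplit} for this $\eps$. In this section $X$ and $Y$ are its row and column sets, $G$ is its support graph, and $\Delta\ge2$ is the bound on the degree of $G$. Put
\[s=3^\tau\Delta(\Delta+1)^{2qJ+1},\qquad D=\lceil\log s\rceil,\qquad\alpha=1/(64q).\]
The numbers $\log\Delta$, $D$, and $1/\alpha$ are all $\lambda^{O(1)}$. A set of vertices is \emph{local} if it lies in a ball of radius $D$ in $G$.

We first show that every weighting of $G$ has a local set that expands poorly. Finding such sets from powers of a walk is an idea of Arora, Barak, and Steurer~\cite{ABS}. The difficulty here is that $\eps$ is much larger than $1/\Delta$, so the factorization says nothing about walks of length $\log\Delta$. The coarser application of Lemma~\ref{lemsplit} lets us use shorter walks.

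\begin{lemma}\label{lemlocal}
For every probability distribution $\omega$ on the edges of $G$, there is a local set $Z$ with
\[\omega(\text{edges inside }Z)\ge\alpha\cdot\omega(\text{edges meeting }Z)>0.\]
\end{lemma}

\begin{proof}
Let $\mu(z)$ be the weight of the edges at a vertex $z$, so that $\mu(X)=\mu(Y)=1$. Define a symmetric matrix $P$ on $X\cup Y$ by
\[P(x,y)=P(y,x)=\frac{\omega(xy)\sgn W(x,y)}{\sqrt{\mu(x)\mu(y)}}\]
on edges of positive weight, and by $0$ elsewhere. Its entrywise absolute value satisfies $|P|\sqrt\mu=\sqrt\mu$, so the operator norm of $P$ is at most $1$. For a polynomial $p(t)=\sum c_jt^j$, write
\[[p]=\sum_{x\in X,\ y\in Y}p(P)(x,y)\,W(x,y)\sqrt{\mu(x)\mu(y)}.\]
Then $[t]=\sum\omega(xy)|W(x,y)|\ge1$. Now write $W(x,y)$ as $\ip{u_x}{v_y}$ plus an error of size at most $\eps$. Using the Cauchy--Schwarz inequality for the first part and $|P|\sqrt\mu=\sqrt\mu$ for the second, we get
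\begin{equation}\label{eqfilter}
\bigl|[p]\bigr|\le\lambda\max_{|t|\le1}|p(t)|+\eps\sum_j|c_j|.
\end{equation}

From now on let $p(t)=t\bigl(1-(1-t^2)^q\bigr)^J$. For $|t|\le1$ we have
\[|t-p(t)|\le J|t|e^{-qt^2}\le J/\sqrt q=1/(4\lambda),\]
and for every $\rho\ge0$ the coefficients of $p$ satisfy
\begin{equation}\label{eqcoeff}
\sum_j|c_j|\rho^j\le\rho\bigl((1+\rho^2)^q-1\bigr)^J.
\end{equation}
In particular $\sum|c_j|\le2^{qJ}$. Applying \eqref{eqfilter} to $t-p(t)$ now gives $[p]\ge1/2$.

Let $\rho=1/(2\sqrt q)$, and write $P_Z$ for the principal submatrix of $P$ on $Z$. We claim that $\norm{P_Z}>\rho$ for some $Z$ with $|Z|\le s$. Suppose not. Lemma~\ref{lemsplit}, applied to $W$ with parameter $3^{-\tau}/8$, gives $W=W'N$. Here $W'$ has at most $\Delta_0$ nonzero entries in each row and $3^\tau\Delta$ in each column, and $N$ is nonnegative with column sums at most $4\lambda^2$. Define vectors on $X\cup Y$, supported on $X$ and $Y$ respectively, by
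\[f_k(x)=W'(x,k)\sqrt{\mu(x)}\qquad\text{and}\qquad g_k(y)=N(k,y)\sqrt{\mu(y)}.\]
Then $\sum_k\norm{f_k}^2\le\lambda^2\Delta_0$ and $\sum_k\norm{g_k}^2\le16\lambda^4$. At most $s$ vertices lie within distance $\deg p=2qJ+1$ of the support of $f_k$, so $\norm{P^jf_k}\le\rho^j\norm{f_k}$ for $j\le\deg p$. Hence
\[\bigl|[t^j]\bigr|=\Bigl|\sum_k\ip{P^jf_k}{g_k}\Bigr|\le K\rho^j.\]
By \eqref{eqcoeff}, $[p]\le K(e^{1/4}-1)^J\le K2^{-J}\le1/4$. This contradiction proves the claim.

For this $Z$, some column of $P_Z^D$, say that of the vertex $z$, has norm at least $\rho^D/\sqrt s\ge(\rho/2)^D$. The column involves only walks of length $D$ from $z$. So the intersection $Z'$ of $Z$ with the ball of radius $D$ about $z$ has $\norm{P_{Z'}}\ge\rho/2$. Taking absolute values of singular vectors, we find $f\ge0$ supported on $Z'$ with
\[\E_\omega f(x)^2=\E_\omega f(y)^2=1\qquad\text{and}\qquad\E_\omega f(x)f(y)\ge\rho/2.\]
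Let $m_-$ and $m_+$ be the expectations of the smaller and the larger of $f(x)^2$ and $f(y)^2$. We have $m_-m_+\ge\rho^2/4$ by Cauchy--Schwarz, and $m_+\le2$. Therefore $m_-\ge\rho^2m_+/16=\alpha m_+$. But $m_-$ and $m_+$ are the integrals over $t>0$ of the weight inside, and the weight meeting, the level set $\{f^2>t\}$. One of these level sets is as required.
\end{proof}

To cover all edges at once we use the Lov\'asz local lemma~\cite{AS}. It says that finitely many events can be avoided simultaneously if each has probability at most $1/(e(d+1))$ and is mutually independent of all but $d$ of the others.

\begin{lemma}\label{lemcover}
There is a family of local sets such that every edge of $G$ lies inside one of them and every vertex belongs to at most $\lambda^{O(1)}$ of them.
\end{lemma}

\begin{proof}
Given $\omega$, apply Lemma~\ref{lemlocal}, set the weight of the edges meeting $Z$ to zero, renormalize, and repeat until no weight is left. Vertices of weight zero may be omitted from later sets. We thus obtain disjoint local sets that together contain edges of original weight at least $\alpha$.

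By the minimax theorem, there is a random family of disjoint local sets such that each edge lies inside a member with probability at least $\alpha$. If $p_Z$ is the probability that $Z$ occurs, then $\sum_{Z\ni z}p_Z\le1$ for each vertex $z$, and $\sum_{Z\ni x,y}p_Z\ge\alpha$ for each edge $xy$.

For a positive integer $t$, select each local set $Z$ independently with probability $1-e^{-tp_Z}$. A given edge is left uncovered with probability at most $e^{-\alpha t}$. A given vertex lies in $6t$ or more selected sets with probability at most $t^{6t}/(6t)!\le e^{-t}$. Local sets have diameter at most $2D$, so each of these events is mutually independent of all but $\Delta^{O(D)}$ others. The local lemma applies for some $t=O(\alpha^{-1}D\log\Delta)=\lambda^{O(1)}$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

The last ingredient is the Johnson--Lindenstrauss lemma~\cite{JL}: any $N\ge2$ vectors of norm at most $1$ can be mapped to $\RR^m$, with $m=O(\delta^{-2}\log N)$, so that all inner products and squared norms change by at most $\delta$.

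\begin{proof}[Proof of Theorem~\ref{thmmain}]
We first treat $W$. Let $Z$ be a set of the family in Lemma~\ref{lemcover}, so that $|Z|\le(\Delta+1)^D$. Apply the Johnson--Lindenstrauss lemma with $\delta=1/(8\lambda)$ to the vectors $u_x$ and $v_y/\lambda$ of the vertices of $Z$. Undoing the scaling and rounding the coordinates gives vectors $u_x^Z$ and $v_y^Z$, each described by $\lambda^{O(1)}$ bits, with
\begin{equation}\label{eqsketch}
\bigl|W(x,y)-\ip{u_x^Z}{v_y^Z}\bigr|\le3/8\qquad\text{for all $x,y\in Z$.}
\end{equation}

For each vertex, list the sets of the family containing it in some order. Let its \emph{label} be the corresponding list of vectors, padded to a fixed length of $\lambda^{O(1)}$ bits. We use the following $\lambda^{O(1)}$ blocky matrices:
\begin{itemize}
\item for each bit position, the matrix whose $(x,y)$ entry is that bit of the label of $x$, and the analogous matrix for $y$; and
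\item for each $i$ and $j$, the matrix recording whether the $i$th set of $x$ and the $j$th set of $y$ exist and are equal.
\end{itemize}
If all matrices of the second kind vanish at $(x,y)$, then $xy$ is not an edge and $W(x,y)=0$. Otherwise, take the first pair $(i,j)$ giving a match, read the two vectors from the labels, and round their inner product. By \eqref{eqsketch}, the result is $W(x,y)$. This rule depends only on $\lambda$ and runs in polynomial time, so it has a circuit of size $\lambda^{O(1)}$.

If $B$ is blocky, then so is $(x,y)\mapsto B(\phi_i(x),\psi_j(y))$. The theorem follows on adding up the $16\lambda^4$ terms of \eqref{eqsplit}.
\end{proof}

\section{The load}\label{secload}

We turn to Theorem~\ref{thmsum}. A norm decrement like that of Section~\ref{secsplit} lowers $\normgamma A^2$ by a constant, and so may take $\lambda^2$ steps. We shall lower $\normgamma A$ itself by a constant. Doing so leaves behind a real matrix of low rank, which is removed in Section~\ref{secrank}.

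Fix $n$, and put $h=\lceil\log(2n)\rceil$ and $Q=\lambda h$. The \emph{load} $\ell(A)$ of an integer matrix is the least $L$ for which $A$ is a signed sum of indicators of rectangles, with each row and each column meeting at most $L$ of them. The load is subadditive and does not increase on passing to a submatrix. Moreover,
\begin{equation}\label{eqload}
\block(A)\le2\ell(A)^2.
\end{equation}
Indeed, list the rectangles at each row and column. For each $i$, $j$, and sign, the entries $(x,y)$ for which the $i$th rectangle at $x$ is the $j$th rectangle at $y$ and has that sign form a blocky matrix.

Let $b(a,r)$ be the largest load of an integer matrix $A$ that has at most $n$ rows and columns, has entries in $[-\lambda,\lambda]$, and can be written as
\begin{equation}\label{eqclass}
A=R+M\qquad\text{with}\qquad\rank R\le r\quad\text{and}\quad\normgamma M\le a.
\end{equation}
Here $R$ and $M$ are real. We set $b(a,r)=0$ for $a<0$. From now on factorizations are scaled so that $\norm{u_x}^2\le a$ and $\norm{v_y}^2\le a$.

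It is enough to control loads on average.

\begin{lemma}\label{lemaverage}
Let $A$ have at most $n$ rows and columns. Suppose that every submatrix of $A$ is a signed sum of rectangles in which the average row and the average column each meet at most $L$ rectangles. Then $\ell(A)\le2hL$.
\end{lemma}

\begin{proof}
Take such a sum for $A$ and restrict it to the columns meeting at most $2L$ rectangles, which are at least half of all columns. Repeat on the other columns. After $h$ rounds we have a sum for $A$ in which every column meets at most $2L$ rectangles and the average row meets at most $hL$. Restrict this sum to the rows meeting at most $2hL$ rectangles, and repeat the whole procedure on the other rows. Again $h$ rounds suffice.
\end{proof}

The next lemma finds rows, or else columns, that have substantial mass in a small subspace which the other side hardly uses. It starts from the standard count of $4$-cycles by H\"older's inequality.

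\begin{lemma}\label{lempivot}
Let $A(x,y)=\ip{u_x}{v_y}$ be an integer matrix with at most $n$ rows and columns and with $e>0$ nonzero entries, where $\norm{u_x}^2,\norm{v_y}^2\le\lambda$. Possibly after transposing, there are a set $S$ of rows containing $e(S)>0$ nonzero entries and an orthogonal projection $\Pi$ of rank $Q^{O(1)}$ such that
\[\norm{\Pi u_x}^2\ge\frac12\quad\text{for all $x\in S$,}\qquad\text{and}\qquad\sum_{y\in Y}\norm{\Pi v_y}\le Q^{O(1)}|Y|\,\frac{e(S)}e.\]
\end{lemma}

\begin{proof}
Sort the rows and columns dyadically by degree in the support graph. We find a set $X_1$ of rows with degrees in $[d,2d)$ and a set $Y_1$ of columns with degrees in $[d',2d')$ that span $e_1\ge e/h^2$ nonzero entries. Note that $|X_1|\le e/d$ and $|Y_1|\le e/d'$. The singular values $s_i$ of this submatrix satisfy
\[\sum s_i^4\ge\frac{(\sum s_i^2)^3}{(\sum s_i)^2}\ge\frac{e_1^3}{\lambda^2|X_1||Y_1|}\ge\frac{e_1dd'}{\lambda^2h^4}.\]
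The left side is the sum of the products $A(x,y)A(x,y')A(x',y)A(x',y')$ over the submatrix, and each product is at most $\lambda^4$. So for some edge $xy$, the neighbourhoods $S_0\subseteq X_1$ of $y$ and $T_0\subseteq Y_1$ of $x$ span at least $dd'/Q^6$ nonzero entries. Put $\delta=1/(4Q^6)$. As $|S_0|\le2d'$ and $|T_0|\le2d$, at least a $\delta$ fraction of the entries in $S_0\times T_0$ are nonzero, and we have $|S_0|\ge2\delta d'$ and $|T_0|\ge2\delta d$.

Let $\Sigma=\E_{x\in S_0}u_xu_x^{\rm T}$, and let $\Pi$ project onto its eigenvectors of eigenvalue at least $\sigma=\delta/(64\lambda)$. Define $\Pi'$ in the same way from the $v_y$ with $y\in T_0$. Both have rank at most $\lambda/\sigma$. In the identity
\[A(x,y)-\ip{\Pi u_x}{\Pi'v_y}=\ip{u_x-\Pi u_x}{v_y}+\ip{\Pi u_x}{v_y-\Pi'v_y},\]
each term on the right has mean square at most $\sigma\lambda$ on $S_0\times T_0$. Each therefore exceeds $1/4$ in absolute value on at most a $\delta/4$ fraction of the entries. Since $A$ is an integer matrix, $\norm{\Pi u_x}\norm{\Pi'v_y}\ge1/2$ on at least a $\delta/2$ fraction. By symmetry we may assume that $S=\{x\in S_0:\norm{\Pi u_x}^2\ge1/2\}$ has size at least $\delta|S_0|/4\ge\delta^2d'/2$.

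For every $y\in Y$,
\[\sigma\norm{\Pi v_y}\le\norm{\Sigma v_y}=\bigl\lVert\E_{x\in S_0}A(x,y)u_x\bigr\rVert\le\lambda^{3/2}\Pr_{x\in S_0}\bigl[A(x,y)\ne0\bigr].\]
Summing over $y$ gives $\sum_y\norm{\Pi v_y}\le2d\lambda^{3/2}/\sigma$. On the other hand, $e(S)\ge d|S|$ and $2d'|Y|\ge e_1$, so $|Y|e(S)/e\ge\delta^2d/(4h^2)$.
\end{proof}

\begin{lemma}\label{lemdecrement}
For $1\le a\le\lambda$, we have $b(a,0)\le Q^{O(1)}\,b(a-1/8,Q^{O(1)})$.
\end{lemma}

\begin{proof}
Let $\normgamma A\le a$. By Lemma~\ref{lemaverage}, we need only bound the number of rectangles meeting the average row and column. Apply Lemma~\ref{lempivot} repeatedly, each time deleting the rows or columns it provides, until what remains is zero. This writes $A$ as the part deleted with rows plus the part deleted with columns. By symmetry, we treat only the first.

Let $S_1,\ldots,S_m$ be the deleted row sets in order, with projections $\Pi_i$. Let $Y_i$ be the set of columns present when $S_i$ is deleted. The ratios $e(S)/e$ that occur sum to at most $\sum_{k\le n^2}1/k=O(h)$. Hence the average over $y\in Y$ of
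\[w_y=\sum_{i:\,y\in Y_i}\norm{\Pi_iv_y}\]
is $Q^{O(1)}$.

Put $\xi=1/(8\sqrt\lambda)$. For each $y$, the indices in this sum form an initial segment of $[m]$. Cut it greedily into at most $1+2w_y/\xi$ intervals, each of which is a single point or contributes at most $\xi$ to $w_y$. Then cut each interval into at most $2h$ dyadic intervals. For a dyadic interval $I\subseteq[m]$, let $X_I=\bigcup_{i\in I}S_i$, and let $Y_I$ consist of the columns that have $I$ as one of their pieces. The rectangles $X_I\times Y_I$ partition $\bigcup_iS_i\times Y_i$. Every row meets at most $h$ of them, and the average column meets $Q^{O(1)}$.

It remains to show that $A$ has load at most $b(a-1/8,Q^{O(1)})$ on each $X_I\times Y_I$. For $x\in S_i$, write
\[A(x,y)=\ip{u_x-\Pi_iu_x}{v_y}+\ip{u_x}{\Pi_iv_y}.\]
The first term has $\gamma_2$ norm at most $\sqrt{a(a-1/2)}\le a-1/4$. If $|I|=1$, the second has rank $Q^{O(1)}$. If $|I|>1$, factor it through a direct sum indexed by $I$, giving row $x$ the vector $u_x$ in position $i$ and column $y$ the vector $(\Pi_iv_y)_{i\in I}$. The latter has norm at most $\xi$, so the second term has $\gamma_2$ norm at most $1/8$.
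\end{proof}

\section{The low-rank part}\label{secrank}

Given \eqref{eqclass}, we shall either move more of $M$ into $R$, or round $R$ to an integer matrix and subtract it. The rounding rests on the fact that a nonzero integer determinant is at least $1$ in absolute value, which is used in a similar way by L\"uck~\cite{Luck}. The subset-sum argument below was applied to signed rectangle decompositions in~\cite{HLS}.

\begin{lemma}\label{lemrank}
Let $A$ be an integer matrix with entries in $[-\lambda,\lambda]$, at most $n$ columns, and at most $n$ distinct rows. Suppose that \eqref{eqclass} holds with $a=1/8$ and an integer $r\ge1$. Then $\rank A\le rQ$, and there is a set of at most $rQ^2$ rows of which every row is a combination with coefficients in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Consider a nonsingular $k\times k$ submatrix with $k\ge2r$. Its $r$ largest singular values are at most $\lambda n$. By Weyl's inequality the others sum to at most $k/8$, so their mean is at most $1/4$. Taking the product gives $1\le(\lambda n)^r2^{-k}$, whence $k\le rQ$. This proves the rank bound.

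Take a maximal set of rows with distinct subset sums, and let $m\le n$ be its size. A vector in the row space is determined by $\rank A$ suitable coordinates. So $2^m\le(2\lambda m+1)^{rQ}$, which gives $m\le rQ^2$. By maximality, every other row is a difference of two subset sums.
\end{proof}

\begin{lemma}\label{lemround}
Let $\eta=1/160$. For $0\le a\le\lambda-1/8$ and integers $r\ge1$,
\[b(a,r)\le Q^{O(1)}\bigl(r+b(a+1/16,0)+b(a-\eta/2,Q^{O(1)}r)\bigr).\]
\end{lemma}

\begin{proof}
Let $A=R+M$ be as in the definition of $b(a,r)$, with $M(x,y)=\ip{u_x}{v_y}$. It suffices to prove the stated bound for the load of some submatrix $X'\times Y'$ with
\[|X'|\ge|X|/4\qquad\text{and}\qquad|Y\setminus Y'|\le|Y|/(10h).\]
Indeed, repeating this at most $3h$ times on the remaining rows deals with all rows and at least half of the columns. Repeating that at most $h$ times deals with all columns.

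Set $t=80rQ^2$ and $\delta=\eta^2/(100ht)$. Let $\Pi$ project onto the eigenvectors of $\E_{x\in X}u_xu_x^{\rm T}$ of eigenvalue at least $\delta/(2\lambda)$; its rank is $Q^{O(1)}r$. Write $M=M_1+M_2$, where $M_1(x,y)=\ip{\Pi u_x}{\Pi v_y}$, and put
\[X_0=\{x:\norm{\Pi u_x}^2\le\eta\}\qquad\text{and}\qquad Y_0=\{y:\norm{\Pi v_y}^2\le\eta\}.\]
On each of $(X\setminus X_0)\times Y$ and $X\times(Y\setminus Y_0)$, if nonempty, we have $\normgamma{M_2}\le a-\eta/2$. Absorbing $M_1$ into $R$ shows that $A$ has load at most $b(a-\eta/2,Q^{O(1)}r)$ there. We may therefore assume that $|X_0|\ge|X|/2$, and then
\begin{equation}\label{eqtail}
\E_{x\in X_0}M_2(x,y)^2\le\delta\qquad\text{for every $y$.}
\end{equation}

Choose $x_0,\ldots,x_t$ independently and uniformly from $X_0$, and let
\[Y^*=\Bigl\{y\in Y_0:\sum_{i=0}^tM_2(x_i,y)^2\le2\eta^2\Bigr\}.\]
Call the index $i$ \emph{good} if there are $k_j\in\{0,\pm1\}$ and $c_j\in\RR$, for $j\ne i$, such that
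\begin{equation}\label{eqgood}
A(x_i,y)=\sum_{j\ne i}k_jA(x_j,y)\quad\text{and}\quad M(x_i,y)=\sum_{j\ne i}c_jM(x_j,y)\qquad\text{for all $y\in Y^*$,}
\end{equation}
and moreover $\sum c_j^2\le1$ and $\norm{\sum c_j\Pi u_{x_j}}\le9\sqrt\eta$.

We claim that at least $7/8$ of the indices are good. Restrict to the sampled rows and the columns in $Y^*$. There $\normgamma M\le\eta+\sqrt2\,\eta\le1/8$, so Lemma~\ref{lemrank} supplies the $k_j$ for all but $rQ^2$ indices. It also shows that the restriction of $M=A-R$ has rank at most $2rQ$. Let $H$ be the orthogonal projection of $\RR^{t+1}$ onto its column space. Then
\[\sum_iH_{ii}\le2rQ\qquad\text{and}\qquad\sum_i\Bigl\lVert\sum_jH_{ij}\Pi u_{x_j}\Bigr\rVert^2\le(t+1)\eta.\]
So all but $4rQ+(t+1)/16$ indices have $H_{ii}\le1/2$ and $\norm{\sum_jH_{ij}\Pi u_{x_j}}\le4\sqrt\eta$. For these, $c_j=H_{ij}/(1-H_{ii})$ has the required properties, because $HM=M$ and $\sum_jH_{ij}^2=H_{ii}$. The claim follows from the choice of $t$.

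By symmetry, the index $0$ is good with probability at least $7/8$. Let $Y_1$ be the set of $y\in Y_0$ with $\sum_{i=1}^tM_2(x_i,y)^2\le\eta^2$. By \eqref{eqtail}, the expected size of $Y_0\setminus Y_1$ is at most $|Y|/(100h)$. Markov's inequality lets us fix $x_1,\ldots,x_t$ so that $|Y_0\setminus Y_1|\le|Y|/(10h)$ and the set $X_1$ of choices of $x_0$ that make $0$ good has size at least $3|X_0|/4$. With the corresponding coefficients, define on $X_1\times Y_1$
\[A^*(x,y)=\sum_{j=1}^tk_j(x)A(x_j,y)\qquad\text{and}\qquad M^*(x,y)=\sum_{j=1}^tc_j(x)M(x_j,y).\]
Then $A^*$ is an integer matrix with $\ell(A^*)\le4\lambda t$. Treating $M_1$ and $M_2$ separately gives $\normgamma{M^*}\le9\eta+\eta=1/16$.

If $|M_2(x,y)|\le\eta$, then $y\in Y^*$ when $x_0=x$, so $A^*-M^*-R$ vanishes at $(x,y)$ by \eqref{eqgood}. By \eqref{eqtail}, each column of $A^*-M^*-R$ thus has at most $\delta|X_0|/\eta^2$ nonzero entries. Its rows lie in the span of the rows of $R$ and $t$ rows of $M$, so its rank is at most $2t$. Deleting the supports of a basis of its columns removes at most $2t\delta|X_0|/\eta^2\le|X_0|/50$ rows and leaves the zero matrix.

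Let $X'$ be what remains of $X_1$, so that $|X'|\ge|X|/4$. On $X'\times Y_1$, the integer matrix $A-A^*$ equals $M-M^*$. Its $\gamma_2$ norm is at most $a+1/16\le\lambda$, so its load is at most $b(a+1/16,0)$. Taking $Y'=Y_1\cup(Y\setminus Y_0)$ completes the proof.
\end{proof}

\section{Proof of the bound on block complexity}

\begin{proof}[Proof of Theorem~\ref{thmsum}]
Let $V=Q^{O(1)}$ be an integer, at least $4$, that bounds every factor $Q^{O(1)}$ in Lemmas~\ref{lemdecrement} and~\ref{lemround}. For $1\le a\le\lambda$, apply Lemma~\ref{lemdecrement} once, and then apply Lemma~\ref{lemround} to its own last term until the first argument is negative. This gives
\[b(a,0)\le\sum_{0\le k\le2a/\eta}V^{k+2}\Bigl(V^{k+1}+b\bigl(a-\tfrac1{16}-\tfrac{k\eta}2,0\bigr)\Bigr).\]
We show by induction on $\lfloor16a\rfloor$ that $b(a,0)\le V^{Ca}$, where $C=8/\eta$. For $a<1$ we have $b(a,0)=0$. For $1\le a\le\lambda$, summing the two geometric series gives
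\[b(a,0)\le2V^{4a/\eta+3}+2V^{Ca+2-C/16}\le V^{Ca}.\]
Hence $\ell(A)\le b(\lambda,0)\le Q^{O(\lambda)}$, and the theorem follows from \eqref{eqload}.
\end{proof}

\end{document}
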